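\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Qn}{\mathbb{Q}_n}
\newcommand{\one}{\mathbf{1}}

\title{An elementary proof of the dimension-free risk bound for homothetic log-concave density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu and Samworth showed that maximum likelihood estimation of a log-concave density on $\R^p$, whose super-level sets are dilates of a known convex body, has risk $O(n^{-4/5})$ uniformly in the dimension. We give a short, self-contained proof of this theorem, in the original likelihood-ratio loss and with no logarithmic factor. It uses no entropy bound, no chaining and no control of the moments of the estimator. Instead, we cut the range of the radii into about $n^{1/5}$ intervals, integrate by parts on each, and bound the slope of a concave function by its integral over the two neighbouring intervals. The same argument proves the optimal risk bound for the univariate log-concave maximum likelihood estimator.
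\end{abstract}

\section{Introduction}

Shape constraints allow a density to be estimated by maximum likelihood without any smoothing parameter. Under log-concavity, the minimax squared Hellinger risk from $n$ observations is of order $n^{-4/5}$ on the real line, but it is at least of order $n^{-2/(p+1)}$ on $\R^p$ when $p\geq2$ \citep{KS}. \citet{XS} discovered that a symmetry assumption restores the univariate rate in every dimension.

To describe their result, let $K\subseteq\R^p$ be compact and convex with the origin in its interior, and put $\|x\|_K:=\inf\{t\geq0:x\in tK\}$. The class $\mathcal{F}_p^K$ of \emph{$K$-homothetic log-concave densities} consists of the densities $x\mapsto e^{\varphi(\|x\|_K)}$ whose \emph{generator} $\varphi:[0,\infty)\to[-\infty,\infty)$ is concave, decreasing and upper semi-continuous. Given independent observations $X_1,\ldots,X_n$ from $f_0\in\mathcal{F}_p^K$, let $\hat f_n$ be the maximum likelihood estimator (MLE) over $\mathcal{F}_p^K$, and consider the loss
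\[
d_X^2(\hat f_n,f_0):=\frac1n\sum_{i=1}^n\log\frac{\hat f_n(X_i)}{f_0(X_i)}.
\]
Theorem~7 of \citet{XS}\footnote{Numbering refers to the arXiv version of March 2019.} asserts that $\E d_X^2(\hat f_n,f_0)\leq Cn^{-4/5}$ for a universal constant $C$. Our purpose is to give a simpler proof of this theorem. Their further results, on adaptation and on unknown $K$, are not considered here.

The original proof passes to the radii $\|X_i\|_K$ and shows, through six lemmas, that the fitted radial density has roughly the correct mean and variance. It then combines a bracketing entropy bound for log-concave densities \citep[Theorem~4]{KS} with a chaining and peeling theorem for likelihood ratios \citep[Corollary~7.5]{vdG}. The first stage can be bypassed by citation. Radial densities are log-concave, so the loss is at most that of the univariate log-concave MLE of the radii, to which the bound of \citet{KS} applies in the $d_X^2$ form noted by \citet{KGS}. This is the shortest route through the literature that we know. However, it only relocates the work, since the univariate bound itself rests on moment control, bracketing entropy and chaining.

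We make the same reduction, for which we claim no novelty, and then prove the univariate bound from first principles. Section~\ref{Sec:Basic} introduces a single deterministic partition of the line. On each cell, the empirical process indexed by a log-likelihood ratio $\psi$ is bounded by a random factor that does not depend on $\psi$, multiplied by the sum of a local average of $|\psi|$ and a curvature term for the true density (Proposition~\ref{Prop:Local}). The averages of $|\psi|$ are absorbed by the strict convexity of the exponential function, and what remains is controlled by moments of binomial random variables. The resulting risk bound is stated in Section~\ref{Sec:Risk}. The appendices contain the proofs, which use only textbook inequalities and basic properties of concave functions.

The closest earlier argument is that of \citet{DR}. Their Lemma~A.3, which they attribute to earlier work of D\"umbgen, says that if a concave function is far from a smooth concave function at one point, then the two are far apart on an interval. From this they obtain uniform rates on compact sets, with logarithmic factors and under H\"older conditions. Proposition~\ref{Prop:Local} uses an integrated form of this principle, adapted from the classical interior gradient estimate for convex functions \citep[Section~6.3]{EG}. Interior estimates on enlarged cells, refined towards the boundary, also appear in recent work on multivariate convex regression \citep[Appendix~B]{CLS}, and polynomially graded partitions are standard in spline approximation \citep{Rice}. The crude bound in Lemma~\ref{Lem:Crude} plays the role of Lemmas~S9 and~S10 of \citet{XS}. For a survey of the field see \citet{Samworth}, and for a recent entropy-based analysis of a larger univariate class see \citet{KKG}.

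\textbf{Notation}: We write $a\lesssim b$ when $a\leq Cb$ for a universal constant $C$, and $a\asymp b$ when $a\lesssim b\lesssim a$. Lebesgue measure on $\R^p$ is $\lambda_p$, and $[n]:=\{1,\ldots,n\}$. The class of upper semi-continuous log-concave densities on $\R$ is $\mathcal{F}_1$; each of its members is bounded and attains its maximum. Primes denote right derivatives.

\section{Radial densities, curvature and quantile partitions}
\label{Sec:Basic}

\subsection{Radial densities}
\label{Sec:Radial}

Since $\lambda_p(\{x:\|x\|_K\leq r\})=r^p\lambda_p(K)$, the image of $\lambda_p$ under $\|\cdot\|_K$ has density $p\lambda_p(K)r^{p-1}$ on $[0,\infty)$. Hence, if $X$ has density $f=e^{\varphi(\|\cdot\|_K)}\in\mathcal{F}_p^K$, then $\|X\|_K$ has density
\begin{equation}
\label{Eq:Radial}
h_f(r):=p\lambda_p(K)r^{p-1}e^{\varphi(r)}\one_{\{r\geq0\}}.
\end{equation}
This is a product of upper semi-continuous log-concave functions, so $h_f\in\mathcal{F}_1$.

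\subsection{The curvature of a log-concave density}

Fix $h_0=e^{\phi_0}\in\mathcal{F}_1$, with distribution $Q$ and distribution function $F$. Put $u:=\min(F,1-F)$. On the open interval $S:=\{u>0\}$ the function $\phi_0$ is finite, and we define a non-negative measure $\tau$ on $S$ by
\[
\int_{(x,y]}h_0\,d\tau=\phi_0'(x)-\phi_0'(y)\qquad\text{for $x<y$ in $S$}.
\]
Thus $d\tau=-\phi_0''\,dx/h_0$ when $\phi_0$ is smooth. The first two of the following bounds are well known \citep[cf.][Lemma~A.2]{DR}.

\begin{proposition}
\label{Prop:Curvature}
On $S$ we have $|\phi_0'|\leq h_0/u$ and $h_0\geq u\|h_0\|_\infty$. Moreover, $\int_Su^{7/6}\,d\tau\leq14$.
\end{proposition}

\subsection{A quantile partition and a local inequality}

Let $n\geq3$ and $k:=\lceil3n^{1/5}\rceil$. Define $x_1<\cdots<x_{2k-1}$ in $S$ by
\[
F(x_j)=1-F(x_{2k-j})=\frac12\Bigl(\frac jk\Bigr)^{9/2}\qquad\text{for }j\in[k],
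\]
and put $x_0:=-\infty$ and $x_{2k}:=\infty$. For $j\in[2k]$, let the cell $I_j:=(x_{j-1},x_j]\cap\R$ have mass $\pi_j:=Q(I_j)$ and length $\ell_j$. We set aside two cells at each end, and write
\[
J:=\{3,\ldots,2k-2\},\qquad B:=\bigcup_{j\in J}I_j,\qquad I_j^*:=I_{j-1}\cup I_j\cup I_{j+1}\quad\text{for }j\in J.
\]

\begin{proposition}
\label{Prop:Partition}
We have $\min_j\pi_j=\pi_1\asymp n^{-9/10}$ and $Q(B^c)\leq50\pi_1$. If $j\in J$, then $\pi_{j\pm1}\asymp\pi_j$ and $\ell_{j\pm1}\asymp\ell_j$, and throughout $I_j^*$,
\[
h_0\asymp\pi_j/\ell_j\qquad\text{and}\qquad u^{7/9}\asymp k\pi_j.
\]
\end{proposition}

Now let $Z_1,\ldots,Z_n$ be independent with density $h_0$ and empirical distribution $\Qn$, and put $\nu:=\Qn-Q$. We measure the sampling error on the $j$th cell by
\[
D_j:=|\nu(I_j)|+\frac1{\ell_j}\int_{I_j}\bigl|\nu\bigl((x_{j-1},t]\bigr)\bigr|\,dt\qquad\text{for }j\in J,
\]
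and by $D_j:=|\nu(I_j)|$ for the four remaining cells. The next inequality is deterministic. It takes the place of both the entropy bound and the chaining argument.

\begin{proposition}
\label{Prop:Local}
There is a universal constant $C_0\geq1$ with the following property. If $\phi$ is concave and finite on an open interval containing $[x_1,x_{2k-1}]$, and $\psi:=\phi-\phi_0$, then for every $j\in J$,
\[
\int_{I_j}\psi\,d\nu\leq C_0D_j\biggl\{\frac1{\pi_j}\int_{I_j^*}|\psi|\,dQ+\pi_j\tau(I_j^*)\biggr\}.
\]
\end{proposition}

\section{The worst-case risk bound}
\label{Sec:Risk}

Our main result is the following theorem, which \citet{XS} state for $n\geq8$.

\begin{theorem}
\label{Thm:Main}
There is a universal constant $C>0$ such that, for all $p$ and $K$, all $f_0\in\mathcal{F}_p^K$ and all $n\geq3$, the MLE over $\mathcal{F}_p^K$ satisfies
\[
\E d_X^2(\hat f_n,f_0)\leq Cn^{-4/5}.
\]
\end{theorem}

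\begin{remark}
The same bound follows for the squared Hellinger distance. Indeed, writing $\rho:=\int(\hat f_nf_0)^{1/2}$, the density $(\hat f_nf_0)^{1/2}/\rho$ belongs to $\mathcal{F}_p^K$. Comparing its likelihood with that of $\hat f_n$ gives $d_X^2(\hat f_n,f_0)\geq-2\log\rho\geq2(1-\rho)=\int(\hat f_n^{1/2}-f_0^{1/2})^2$.
\end{remark}

We deduce Theorem~\ref{Thm:Main} from a bound that holds simultaneously over $\mathcal{F}_1$, and which therefore also covers the univariate log-concave MLE.

\begin{proposition}
\label{Prop:Univariate}
Let $n\geq3$ and let $Z_1,\ldots,Z_n$ be independent with density $h_0\in\mathcal{F}_1$. There is a random variable $R_n\geq0$ with $\E R_n\lesssim n^{-4/5}$ such that, almost surely,
\[
\sup_{h\in\mathcal{F}_1}\frac1n\sum_{i=1}^n\log\frac{h(Z_i)}{h_0(Z_i)}\leq R_n.
\]
\end{proposition}

\begin{remark}
The rate comes from balancing a variance term $k/n$ against a curvature term $n^{-1/2}k^{-3/2}$. The exponent $9/2$ in the partition is chosen to lie between $4$ and $5$. Because it exceeds $4$, the end cells are light enough for a crude bound to suffice. Because it is less than $5$, the expected count in every cell grows as a power of $n$.
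\end{remark}

\appendix

\section{Proofs from Section~\ref{Sec:Basic}}

\begin{proof}[Proof of Proposition~\ref{Prop:Curvature}]
For $x\in S$ and $t\in\R$, concavity gives $h_0(t)\leq h_0(x)e^{\phi_0'(x)(t-x)}$. Integrating over $t<x$ if $\phi_0'(x)>0$, and over $t>x$ if $\phi_0'(x)<0$, we obtain
\begin{equation}
\label{Eq:Hazard}
-\frac1{1-F}\leq\frac{\phi_0'}{h_0}\leq\frac1F\qquad\text{on }S.
\end{equation}
This proves the first bound. It also shows that $h_0/F$ is decreasing and $h_0/(1-F)$ is increasing. Hence $h_0(y)\leq h_0(x)/u(x)$ for all $x,y\in S$, which is the second bound.

For $s\in(0,1/2)$, write $\{u>s\}=(x,y)$, so that $F(x)=1-F(y)=s$. Integration by parts and~\eqref{Eq:Hazard} give
\[
\tau\bigl((x,y]\bigr)=\frac{\phi_0'(x)}{h_0(x)}-\frac{\phi_0'(y)}{h_0(y)}-\int_x^y\frac{(\phi_0')^2}{h_0}\leq\frac2s.
\]
Therefore $\int_Su^{7/6}\,d\tau=\frac76\int_0^{1/2}s^{1/6}\tau(\{u>s\})\,ds\leq\frac73\int_0^1s^{-5/6}\,ds=14$.
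\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Partition}]
For $j\in[k]$, the masses
\[
\pi_j=\pi_{2k+1-j}=\frac{j^{9/2}-(j-1)^{9/2}}{2k^{9/2}}\asymp\frac1k\Bigl(\frac jk\Bigr)^{7/2}
\]
increase with $j$, and $Q(B^c)=2^{11/2}\pi_1$. This gives the claims that involve only masses. For the others, we may assume by symmetry that $3\leq j\leq k$. On $I_j^*$ we then have $u\asymp(j/k)^{9/2}$, so $u^{7/9}\asymp k\pi_j$ and $u\asymp j\pi_j$. By Proposition~\ref{Prop:Curvature}, $\int_{I_j^*}|\phi_0'|\leq\int_{I_j^*}u^{-1}\,dQ\lesssim1$. Thus $h_0$ varies by at most a universal factor on $I_j^*$. In particular, it is comparable there to each of its averages $\pi_i/\ell_i$ for $i\in\{j-1,j,j+1\}$, and the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Local}]
Put $m:=\int_{I_j^*}h_0\,d\tau$ and $b:=\min(\ell_{j-1},\ell_{j+1})/2$. Since $\phi'$ is decreasing, we have $\psi'(t)\leq\psi'(s)+m$ whenever $s\leq t$ lie in $I_j^*$. Hence, for $x\in I_j$,
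\begin{align*}
b\{\psi'(x)-m\}&\leq\psi(t+b)-\psi(t)\qquad\text{for }t\in(x_{j-2},x_{j-2}+b),\\
b\{\psi'(x)+m\}&\geq\psi(t+b)-\psi(t)\qquad\text{for }t\in(x_j,x_j+b).
\end{align*}
Integrating each line over $t$ yields
\begin{equation}
\label{Eq:Slope}
\sup_{I_j}|\psi'|\leq\frac1{b^2}\int_{I_j^*}|\psi(t)|\,dt+m.
\end{equation}
Also $|\psi(x_j)|\leq\ell_j^{-1}\int_{I_j}|\psi(t)|\,dt+\ell_j\sup_{I_j}|\psi'|$. Integrating by parts, and then using~\eqref{Eq:Slope} and $b\asymp\ell_j$, we find that
\begin{align*}
\int_{I_j}\psi\,d\nu&=\psi(x_j)\nu(I_j)-\int_{I_j}\psi'(t)\,\nu\bigl((x_{j-1},t]\bigr)\,dt\\
&\leq D_j\biggl\{\frac1{\ell_j}\int_{I_j}|\psi(t)|\,dt+\ell_j\sup_{I_j}|\psi'|\biggr\}
\lesssim D_j\biggl\{\frac1{\ell_j}\int_{I_j^*}|\psi(t)|\,dt+\ell_jm\biggr\}.
\end{align*}
The result follows because $h_0\asymp\pi_j/\ell_j$ on $I_j^*$.
\end{proof}

\section{Proofs from Section~\ref{Sec:Risk}}

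\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Section~\ref{Sec:Radial}, the radii $Z_i:=\|X_i\|_K$ are independent with density $h_{f_0}\in\mathcal{F}_1$, and $h_{\hat f_n}\in\mathcal{F}_1$. By~\eqref{Eq:Radial}, $\hat f_n(X_i)/f_0(X_i)=h_{\hat f_n}(Z_i)/h_{f_0}(Z_i)$ almost surely. Proposition~\ref{Prop:Univariate} now gives $0\leq d_X^2(\hat f_n,f_0)\leq R_n$, and we take expectations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Univariate}]
The statement is invariant under rescaling, so assume that $\|h_0\|_\infty=1$. Let $W\geq1$ be the random variable in Lemma~\ref{Lem:Crude}. We work on the almost sure event that $W<\infty$ and no observation equals $x_1$. Take $h=e^\phi\in\mathcal{F}_1$ and put $\psi:=\phi-\phi_0$ on $S$. We seek a non-negative upper bound for $\int\psi\,d\Qn$ that does not depend on $h$, so we may assume that $\int\psi\,d\Qn\geq0$. Then $\phi$ is finite on $H:=[\min_iZ_i,\max_iZ_i]$. By Lemma~\ref{Lem:Crude}, the convex function $g:=W-\phi$ is non-negative, and
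\begin{equation}
\label{Eq:Crude}
-g\leq\psi\leq2W-g\qquad\text{on }H.
\end{equation}
In particular, $\int\psi\,d\Qn\leq2W$. We will improve this bound on the event
\[
E:=\Bigl\{\max_{j\in[2k]}\frac{D_j}{\pi_j}\leq\frac1{300C_0}\Bigr\}.
\]

Put $\xi:=C_0\sum_{j\in J}(D_j/\pi_j)\one_{I_j^*}$ and $A:=I_2\cup I_{2k-1}$. Each point lies in at most three of the sets $I_j^*$, so on $E$ we have $\xi\leq1/100$, as well as $\pi_j/2\leq\Qn(I_j)\leq2\pi_j$ for all $j$. In particular, $I_1$ and $I_{2k}$ both contain observations, so $[x_1,x_{2k-1}]$ lies in the interior of $H$. Summing Proposition~\ref{Prop:Local} over $j\in J$ therefore gives
\[
\int\psi\,d\Qn\leq C_0\sum_{j\in J}D_j\pi_j\tau(I_j^*)
+\underbrace{\int_B(\psi+\xi|\psi|)\,dQ}_{T_1}
+\underbrace{\int_{B^c}\psi\,d\Qn+\int_A\xi|\psi|\,dQ}_{T_2}.
\]

To bound $T_1$, note that for $a>-1$,
\[
\sup_{t\in\R}\{(1+a)t-e^t+1\}=(1+a)\log(1+a)-a\leq a^2.
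\]
Taking $a=\pm\xi$ shows that $\psi+\xi|\psi|\leq e^\psi-1+\xi^2$. Since $\int_Be^\psi\,dQ=\int_Bh\leq1$, we obtain
\[
T_1\leq Q(B^c)+\int\xi^2\,dQ\lesssim\pi_1+\sum_{j\in J}\frac{D_j^2}{\pi_j}.
\]

To bound $T_2$, let $G:=\sup_Ag<\infty$. For each $x\in A$, convexity implies that $g\geq g(x)$ on at least one of the two half-lines from $x$, and hence on $I_1$ or on $I_{2k}$. Thus $\int_{B^c}g\,d\Qn\geq\pi_1G/2$. By~\eqref{Eq:Crude} and $Q(B^c)\leq50\pi_1$,
\[
T_2\leq\Bigl(200\pi_1W-\frac{\pi_1G}2\Bigr)+\frac{50\pi_1}{100}(2W+G)=201\pi_1W.
\]

We conclude that, whether or not $E$ occurs,
\[
\int\psi\,d\Qn\leq R_n:=C_1\biggl\{\sum_{j\in J}\frac{D_j^2}{\pi_j}+\sum_{j\in J}D_j\pi_j\tau(I_j^*)+(\pi_1+\one_{E^c})W\biggr\},
\]
where $C_1$ is universal and $R_n$ does not depend on $h$.

It remains to take expectations. By Lemma~\ref{Lem:Binomial}, $(\E D_j)^2\leq\E D_j^2\lesssim\pi_j/n$, and by the same lemma and Markov's inequality, $\mathbb{P}(E^c)\lesssim k(n\pi_1)^{-20}\lesssim n^{-9/5}$. By Propositions~\ref{Prop:Partition} and~\ref{Prop:Curvature},
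\[
\sum_{j\in J}\pi_j^{3/2}\tau(I_j^*)\lesssim k^{-3/2}\int_Su^{7/6}\,d\tau\lesssim k^{-3/2}.
\]
Finally, $\E W^2\lesssim\log^2n$ by Lemma~\ref{Lem:Crude}. Applying the Cauchy--Schwarz inequality to $\E(W\one_{E^c})$, we arrive at
\[
\E R_n\lesssim\frac kn+\frac1{n^{1/2}k^{3/2}}+\frac{\log n}{n^{9/10}}\lesssim n^{-4/5}.\qedhere
\]
\end{proof}

\section{Auxiliary lemmas}

\begin{lemma}
\label{Lem:Binomial}
For every $j\in[2k]$, we have $\E D_j^{40}\lesssim(\pi_j/n)^{20}$.
\end{lemma}

\begin{proof}
For an interval $I\subseteq I_j$, write $n\nu(I)=\sum_{i=1}^nY_i$, where $Y_i:=\one_{\{Z_i\in I\}}-Q(I)$. The $Y_i$ are independent and centred, with $\E|Y_i|^r\leq\pi_j$ for $r\geq2$. In the expansion of $\E(\sum_iY_i)^{40}$, a term vanishes unless each of its indices is repeated. Grouping the other terms by their number $m$ of distinct indices, and using $n\pi_j\gtrsim1$, we get
\[
\E\bigl[\{n\nu(I)\}^{40}\bigr]\leq\sum_{m=1}^{20}m^{40}(n\pi_j)^m\lesssim(n\pi_j)^{20}.
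\]
Each term in the definition of $D_j$ is an average of variables $|\nu(I)|$ of this kind, so Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}
\label{Lem:Crude}
Suppose that $\|h_0\|_\infty=1$ and $n\geq3$. Let $\delta$ be the smallest distance between two of the numbers $0,F(Z_1),\ldots,F(Z_n),1$, and put $W:=7\log(2/\delta)$. Then $\E W^2\lesssim\log^2n$. Moreover, when $\delta>0$, we have $-W\leq\phi_0\leq0$ on $[\min_iZ_i,\max_iZ_i]$, and every $e^\phi\in\mathcal{F}_1$ with $\int\phi\,d\Qn\geq\int\phi_0\,d\Qn$ satisfies $\phi\leq W$ on $\R$.
\end{lemma}

\begin{proof}
The $F(Z_i)$ are independent and uniform on $[0,1]$, so a union bound gives $\mathbb{P}(\delta<t)\leq n(n+1)t$. Hence $\log(1/\delta)-\log\{n(n+1)\}$ is stochastically dominated by a standard exponential variable, which proves the first claim.

Put $L:=\log(2/\delta)$. On $[\min_iZ_i,\max_iZ_i]$ we have $1\geq h_0\geq u\geq\delta$ by Proposition~\ref{Prop:Curvature}, so $-L\leq\phi_0\leq0$ there. Now let $\phi$ attain its maximum $M$ at $z$. Integrating $e^\phi$ between $z$ and $Z_i$, and using concavity and Jensen's inequality as in \citet[Lemma~A.1]{DR}, we obtain
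\[
1\geq|Z_i-z|\,e^{\{M+\phi(Z_i)\}/2}.
\]
Since $F$ is $1$-Lipschitz, the observations are at least $\delta$ apart. All but at most one of them therefore satisfy $|Z_i-z|\geq\delta/2$, and hence $\phi(Z_i)\leq2L-M$. It follows that
\[
-nL\leq\sum_{i=1}^n\phi_0(Z_i)\leq\sum_{i=1}^n\phi(Z_i)\leq M+(n-1)(2L-M),
\]
so $M\leq\frac{3n-2}{n-2}L\leq7L=W$.
\end{proof}

\end{document}
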